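\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\pd}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\Ga}{\Gamma}
\newcommand{\Om}{\Omega}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Recovering a tsunami from the shoreline]{Recovering a tsunami from the motion of the shoreline: uniqueness and stability for the nonlinear shallow water equations in two dimensions}
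\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the motion of a stretch of shoreline determines the source of a small smooth solution of the two-dimensional nonlinear shallow water equations, with Lipschitz stability. The basin is arbitrary, provided that its shore is sloping and that the source region is visible from the observed stretch along rays. Uniqueness was previously known for one-dimensional models that can be linearized by a hodograph transformation. For irrotational flows of any amplitude, including polytropic gases in a physical vacuum, we also show that the free boundary and its tangential velocity at one instant determine the flow near that boundary. Both results follow from a local Carleman estimate for wave operators whose speed vanishes on a moving boundary.
\end{abstract}

\maketitle

\section{Introduction}

The aim of this paper is to show that a long water wave can be recovered from the motion of the shoreline that it produces. We work with the nonlinear shallow water equations in two horizontal dimensions,
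\begin{equation}\label{swe}
\pd_t h+\dv(hu)=0,\qquad \pd_t u+u\cdot\nabla u+\nabla(h-b)=0.
\end{equation}
Here $h$ is the depth and $u$ is the velocity. The bottom lies at height $-b(x)$, for a given $b\in C^\infty(\R^2)$, so that $h-b$ is the elevation of the surface.

\subsection{Background}

The equations hold in a \emph{wet region} $\W$ of spacetime, whose lateral boundary $\Ga$, the \emph{shoreline}, is free. By a \emph{flow} we mean a solution that is $C^\infty$ up to a smooth shoreline and satisfies
\begin{equation}\label{vac}
h>0\ \text{ in }\W,\qquad h=0\ \text{ and }\ \nabla h\neq0\ \text{ on }\Ga.
\end{equation}
In the usual model of a tsunami, an earthquake displaces the surface in some source region at time $0$, and the water starts with zero velocity. The inverse problem is to find this displacement from a record of $\Ga$.

Let the sea at rest occupy a bounded connected component $\Om$ of $\{b>0\}$, with $\nabla b\ne0$ on $\pd\Om$. Linearizing \eqref{swe} about this state gives, for the elevation $\zeta$,
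\begin{equation}\label{P0}
P_0\zeta:=-\pd_t^2\zeta+\dv(b\nabla\zeta)=0.
\end{equation}
Its \emph{rays} are the unit speed geodesics of the metric $b^{-1}dx^2$ on $\Om$.

The wave speed in \eqref{P0} vanishes exactly where the measurements are made. The nonlinear problem has two further difficulties. Different flows live on different domains, and their difference solves an equation whose coefficients are not analytic in time. For such equations, uniqueness from a timelike hypersurface can fail \cite{AB}.

\subsection{Earlier Results}

Rybkin, Pelinovsky and Palmer \cite{RPP} solved the nonlinear inverse problem for one-dimensional waves on a plane beach. Their result was extended to one-dimensional models of inclined bays \cite{R2}, to nonzero initial velocities \cite{R3}, and to the recovery of the wave at an offshore point \cite{R4}. These works give explicit formulas that are valid until the wave breaks. They rely on the Carrier--Greenspan transformation \cite{CG}, which makes the equations linear but requires one space dimension and a special bottom. For a numerical approach, see \cite{FFP}. We know of no earlier uniqueness theorem for the two-dimensional nonlinear problem.

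Metrics such as $b^{-1}dx^2$ also model acoustic waves in gas planets, and their geometry is studied in \cite{dHIKM}. De Hoop, Kykk\"anen and Tr\'elat \cite{dHKT} proved observability from the whole degenerate boundary for the associated Laplace--Beltrami wave equation. Their method is spectral and concerns time-independent linear operators.

Near the shore, \eqref{P0} can be conjugated to an equation with a potential $\sigma/y^2$, where $y$ is the travel time to the shore. Carleman estimates for the flat wave operator with a boundary singularity of this kind were proved by Enciso, Shao and Vergara \cite{ESV} in a ball, and by Jena and Shao \cite{JS} under a convexity condition. Both papers assume $-\frac34<\sigma<0$. In our problem $\sigma=\frac14$, and the principal part both degenerates along the shore and depends on time.

\subsection{The Stability Estimate}

Fix $T>0$, write $I:=(-T,T)$, and let $\nu$ be the outer unit normal of $\Om$. A flow defined for $|t|\le T$ is \emph{$\ep$-small} if its wet region at time $t$ is the bounded domain $\Om(t)$ with boundary
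\[
\{x+R(t,x)\nu(x):x\in\pd\Om\},
\]
where $R$ is smooth, and if
\[
\|R\|_{C^N(\bar I\times\pd\Om)}+\|h-b\|_{C^N(\overline\W)}+\|u\|_{C^N(\overline\W)}\le\ep.
\]
Here $N$ is an absolute integer, fixed in Remark \ref{R.unif}. The measured quantity is the shoreline displacement $R$ on an open set $\Sigma\subset\pd\Om$.

\begin{definition}\label{D.vis}
A closed set $K\subset\R^2$ is \emph{visible from $\Sigma$ in time $T$} if $K\cap\pd\Om\subset\Sigma$, and if every ray $\gamma$ with $\gamma(0)\in K\cap\Om$ converges to a point of $\Sigma$ at some positive or negative time $t_*\in I$.
\end{definition}

Our main result is the following.

\begin{theorem}\label{T.main}
Let $K$ be visible from $\Sigma$ in time $T$. There are $\ep,C>0$ with the following property. Let $(h_1,u_1)$ and $(h_2,u_2)$ be $\ep$-small flows such that, at $t=0$:
\begin{enumerate}[i)]
\item The two flows, including their wet regions, coincide outside $K$.
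\item $u_2-u_1$ is a gradient on $\Om_1(0)\cap\Om_2(0)$.
\end{enumerate}
Then
\begin{equation}\label{stab}
\sup_{t\in I}\|(h_2-h_1,u_2-u_1)(t)\|_{L^2(\Om_1(t)\cap\Om_2(t))}\le C\|R_2-R_1\|_{H^2(I\times\Sigma)}.
\end{equation}
If $R_1=R_2$ on $I\times\Sigma$, then the flows and their wet regions are identical.
\end{theorem}

For a tsunami, only positive times are needed.

\begin{corollary}\label{C.tsunami}
Let $K$ be visible from $\Sigma$ in time $T$. Consider two flows that are $\ep$-small for $0\le t\le T$, have zero initial velocity, and initially coincide outside $K$. Then the conclusions of Theorem \ref{T.main} hold with $(0,T)$ in place of $I$.
\end{corollary}

\begin{remark}
The basin may contain islands, as well as trapped rays that avoid $K$. If all rays have length at most $L$, one can take $K=\R^2$, $\Sigma=\pd\Om$ and any $T>L/2$, and then i) is void. Such an $L$ exists if $x\cdot\nabla b<2b$ on $\bar\Om$ for some choice of origin, and in particular if $b$ is concave. Indeed, along the flow of the Hamiltonian $\frac12b|\xi|^2=\frac12$ we then have
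\[
\tfrac{d}{dt}(x\cdot\xi)=(b-\tfrac12x\cdot\nabla b)|\xi|^2\gtrsim 1+(x\cdot\xi)^2.
\]
\end{remark}

\begin{remark}
A condition on the rays is needed already for the linearization of \eqref{stab}. Suppose that a ray starting in the interior of $K$ stays in $\Om$ for $|t|\le T$. Gaussian beams along it \cite{Ral}, symmetrized in $t$, have initial elevation of norm one supported in $K$, vanish near the shore, and solve \eqref{P0} up to an arbitrarily small error in any given $C^k$. The domain of the $k$th power of $-\dv(b\nabla)$ embeds in $H^k(\Om)$ \cite{BG}, so Duhamel's formula removes this error while keeping the boundary values arbitrarily small. In particular, the time $L/2$, with $L$ the supremum of the lengths, is optimal for the linearized estimate.
\end{remark}

\begin{remark}
Assumption ii) says that the initial velocities have the same vorticity and the same circulation around each island. It cannot be omitted. For $b=1-|x|^2$ and a small $g\in C_c^\infty(0,1)$, the steady vortex
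\[
u=g(|x|)x^\perp,\qquad h=b-\int_{|x|}^1sg(s)^2\,ds
\]
has the same shoreline as the sea at rest.
\end{remark}

\begin{remark}
Our results compare given smooth flows, and no existence theorem is used. For the forward problem under condition \eqref{vac}, see \cite{CS,IT,JM,LM}.
\end{remark}

\subsection{Ideas of the Proof}

The proof has three parts.

The first is a Carleman estimate near a single point of a moving shoreline. Rays are refracted toward shallow water, and this effect becomes infinitely strong as the depth tends to zero. Close to $\Ga$ it dominates both the curvature of the coast and the time dependence of the coefficients. The estimate therefore needs no convexity, analyticity or smallness.

The second is an observability inequality that is uniform over all small flows. We carry the information from the shore to the source region by a compactness argument of the kind used in \cite{BLR}. Tataru's uniqueness theorem \cite{Tat} is applied only to the limiting operator $P_0$. Definition \ref{D.vis} is the analogue of the visibility condition of Stefanov and Uhlmann in thermoacoustic tomography \cite{SU1}.

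The third is the passage to the nonlinear system. The shoreline gives the boundary values of $h_2-h_1$, but not those of $u_2-u_1$. We control the velocity by a weighted div--curl inequality that needs no boundary condition. The errors caused by the mismatch of the wet regions are quadratic, and we absorb them by interpolation, as in \cite{SU2}.

\subsection{The Carleman Weight}

With $y=2\sqrt h$ and suitable coordinates $z$ along $\Ga$, our weight is $e^{-\la f}$, where
\[
f=2\sqrt y+|z|^2.
\]
We use the technique of \cite{ESV}, in which a concave fractional power of $y$ serves as the weight and the inverse-square potential is kept in the principal part. Localization along the boundary by a quadratic term was used for singular heat equations in \cite{SV}. In our setting, the derivatives along the coast carry a factor $y^2$, while $\pd_yf=y^{-1/2}$. Their product $y^{3/2}$ is increasing, and this takes the place of the convexity of the boundary in \cite{ESV,JS}.

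\subsection{Waves of Large Amplitude}

The Carleman estimate applies to the more general system
\begin{equation}\label{gas}
\pd_th+u\cdot\nabla h+\ka h\dv u=0,\qquad \pd_tu+u\cdot\nabla u+\nabla(h-b)=0
\end{equation}
in $\R^{1+n}$, with $\ka>0$ and $b\in C^\infty(\R^n)$. These are the Euler equations of a polytropic gas with enthalpy $h$ and adiabatic exponent $1+\ka$, for which \eqref{vac} is the physical vacuum condition. The case $\ka=1$, $n=2$ is \eqref{swe}.

\begin{theorem}\label{T.uc}
Let $n\ge1$ and $\ka>0$. Let $(h_1,u_1)$ and $(h_2,u_2)$ be irrotational flows for \eqref{gas} in an open set $U\subset\R^{1+n}$, with the same wet region $\W\subset U$ and the same shoreline $\Ga=\pd\W\cap U$. Assume that every trajectory of $u_1$ on $\Ga$ meets $\{t=0\}$, and that the tangential components of $u_1$ and $u_2$ agree on $\Ga\cap\{t=0\}$.
\begin{enumerate}[a)]
\item The two flows coincide in a neighborhood of $\Ga$.
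\item Let $\Psi\in C(\W\cup\Ga)\cap C^\infty(\W)$, with $\{\Psi\ge s\}$ compact for each $s>0$. Set $G_1:=-(\tau+u_1\cdot\xi)^2+\ka h_1|\xi|^2$. Suppose that on $\W\cap\{\Psi>0\}$ we have $G_1(d\Psi)\ne0$ and
\begin{equation}\label{psc}
G_1=\{G_1,\Psi\}=0,\quad(\tau,\xi)\ne0\quad\Longrightarrow\quad\{G_1,\{G_1,\Psi\}\}>0.
\end{equation}
Then the two flows coincide on $\{\Psi>0\}$.
\end{enumerate}
\end{theorem}

\begin{remark}
Part a) is local, since the condition on trajectories can be arranged near any point of $\Ga\cap\{t=0\}$ by shrinking $U$. The steady flows $h=b=x_1$, $u=(0,g(x_1))$ show that neither irrotationality nor the condition on the tangential velocity can be dropped.
\end{remark}

\begin{remark}
The condition in b) involves only the first flow. As an example for \eqref{swe}, take $b=1-|x|^2$ and Thacker's oscillations \cite{Tha} of any amplitude,
\[
h_1=1-|x-x_*(t)|^2,\qquad u_1=\dot x_*,\qquad \ddot x_*=-2x_*.
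\]
In the moving frame the rays are the geodesics of $ds^2+\tan^2s\,d\vartheta^2$, where $s=\arcsin|x-x_*|$. The Hessian of $s^2$ is at least twice this metric. Hence $\Psi=s^2-(\pi t/2T)^2$ is admissible on $U=I\times\R^2$ when $T>\pi/2$, and the whole state at $t=0$ is determined.
\end{remark}

We do not know whether global uniqueness holds when both visibility and \eqref{psc} fail, or for large flows under a visibility condition alone.

\subsection{Outline of the Paper}

Section \ref{S.prelim} constructs coordinates adapted to the shoreline. We prove a multiplier inequality in Section \ref{S.mult} and the Carleman estimate in Section \ref{S.carl}. Section \ref{S.obs} contains the observability inequality. Theorem \ref{T.main} and Corollary \ref{C.tsunami} are proved in Section \ref{S.stab}, and Theorem \ref{T.uc} in Section \ref{S.uc}.

\section{Preliminaries}\label{S.prelim}

Here we introduce the wave operator attached to a flow and put it in a normal form at the shoreline. The symbols $\nabla$, $\dv$ and $\Delta$ always refer to the variable $x$.

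\subsection{The Geometric Setting}

In Sections \ref{S.prelim}--\ref{S.carl}, $n\ge1$ and $\ka>0$ are arbitrary. We assume only that $h$ and $u$ are smooth up to $\Ga$, that \eqref{vac} holds, and that
\[
D:=\pd_t+u\cdot\nabla
\]
is tangent to $\Ga$. The last property holds for flows, since then $Dh=-\ka h\dv u$. Define
\begin{equation}\label{P}
Pw:=-D^2w+\ka h\Delta w+\nabla h\cdot\nabla w,\qquad e[w]:=(Dw)^2+h|\nabla w|^2+w^2,
\end{equation}
and $G(dw,d\chi):=-Dw\,D\chi+\ka h\nabla w\cdot\nabla\chi$. If $\chi$ is smooth up to $\Ga$, then
\begin{equation}\label{comm}
[P,\chi]w=2G(d\chi,dw)+wP\chi,\qquad |[P,\chi]w|^2\lesssim e[w].
\end{equation}

\subsection{Adapted Coordinates}

Greek indices run from $0$ to $n-1$. In Sections \ref{S.prelim}--\ref{S.carl}, Latin indices run from $1$ to $n-1$. Repeated indices are summed, and $O(r^k)$ denotes $r^k$ times a function that is smooth up to $\Ga$.

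\begin{lemma}\label{L.normal}
Near any $X_0\in\Ga$ there are smooth coordinates $(r,z^0,\dots,z^{n-1})$ on $\W\cup\Ga$, centered at $X_0$ and with $r=h$, and a smooth function $m>0$, such that
\begin{equation}\label{normal}
m^{-1}P=r\pd_r^2+\ka^{-1}\pd_r+Q+O(r)\pd_r+O(1)\pd_0+\sum_iO(r)\pd_i.
\end{equation}
Here $Q=\pd_\alpha q^{\alpha\beta}\pd_\beta$ has smooth symmetric coefficients with
\begin{equation}\label{q}
q^{00}<0,\qquad q^{0i}=O(r),\qquad q^{ij}=r\tilde q^{ij},
\end{equation}
and $(\tilde q^{ij})$ is smooth and positive definite. Moreover,
\begin{equation}\label{eeq}
e[w]\simeq r(\pd_rw)^2+(\pd_0w)^2+r\sum_i(\pd_iw)^2+w^2.
\end{equation}
\end{lemma}

\begin{proof}
Write $Dh=\ell h$ with $\ell$ smooth, and set
\[
Y:=\ka\nabla h\cdot\nabla-\ell D,\qquad m:=Yh=\ka|\nabla h|^2-\ell^2h.
\]
Then $G(dh,dw)=h\,Yw$. Near $X_0=(t_0,x_0)$ we have $m>0$, so $Y$ is transversal to $\Ga$. On $\Ga$, let $z^0=t-t_0$, and let the $z^i$ be coordinates on $\Ga\cap\{t=t_0\}$ extended by $Dz^i=0$. Extend all the $z^\alpha$ off $\Ga$ by $Yz^\alpha=0$. This gives
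\[
G(dr,dr)=rm,\quad G(dr,dz^\alpha)=0,\quad Dz^0=1+O(r),\quad Dz^i=O(r).
\]
Put $q^{\alpha\beta}:=m^{-1}G(dz^\alpha,dz^\beta)$. Then $q^{0i}$ and $q^{ij}$ are $O(r)$. On $\Ga$ we have $q^{00}=-m^{-1}$ and $\tilde q^{ij}=\ka m^{-1}\nabla z^i\cdot\nabla z^j$. The vectors $\nabla z^i$ are independent, because the $z^i$ are coordinates on each time slice of $\Ga$. This proves \eqref{q}.

The first-order coefficients of $P$ in these coordinates are $Pr$ and $Pz^\alpha$. Since $D$ is tangent to $\Ga$, we find on $\Ga$ that
\[
Pr=|\nabla h|^2=m/\ka,\qquad Pz^i=\nabla h\cdot\nabla z^i=\ka^{-1}(Y+\ell D)z^i=0.
\]
Together with $\pd_\alpha q^{\alpha i}=O(r)$, this proves \eqref{normal}.

Finally, let $|dw|$ be the length of the full coordinate gradient. We have $(Dw)^2+r|\nabla w|^2\simeq(Dw)^2+r|dw|^2$ and $|Dw-\pd_0w|\lesssim r|dw|$. These imply \eqref{eeq} for small $r$.
\end{proof}

\begin{remark}\label{R.unif}
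The construction uses only the flows of $D$ and $Y$, the inverse function theorem, and division by $r$. Sections \ref{S.mult} and \ref{S.carl} use only $C^1$ bounds for the smooth functions in \eqref{normal} and \eqref{q}, positive lower bounds for $m$, $-q^{00}$ and $\tilde q$, and $C^2$ bounds for the chart and its inverse. Hence there is an absolute $N\ge8$ with the following property. Fix $(t_0,x_0)\in I\times\pd\Om$. For an $\ep$-small flow, take $X_0=(t_0,x_0+R(t_0,x_0)\nu(x_0))$, and start the construction with $z^1$ equal to arclength on $\pd\Om$. Then, for small $\ep$, the size of the chart and all constants in those two sections can be chosen independently of the flow.
\end{remark}

\subsection{The Singular Potential}

Set
\begin{equation}\label{par}
y:=2\sqrt r,\quad \varrho:=\frac1\ka-\frac12,\quad \sigma:=\varrho(1-\varrho),\quad
p:=\begin{cases}0&\ka=1,\\4+|\sigma|&\ka\ne1.\end{cases}
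\end{equation}
Then $dt\,dx\simeq y\,dy\,dz$, and
\begin{equation}\label{conj}
r\pd_r^2+\ka^{-1}\pd_r=\pd_y^2+\frac{2\varrho}{y}\pd_y=y^{-\varrho}\Big(\pd_y^2+\frac{\sigma}{y^2}\Big)y^{\varrho}.
\end{equation}
For $\ka=1$ we have $\varrho=\frac12$ and $\sigma=\frac14$. Denoting derivatives by subscripts, we can write \eqref{eeq} as
\begin{equation}\label{star}
e[w]\simeq|\pd w|_*^2+w^2,\qquad |\pd w|_*^2:=w_y^2+w_0^2+y^2\sum_iw_i^2.
\end{equation}

\section{Multiplier Inequalities}\label{S.mult}

This section establishes the positivity behind the Carleman estimate. Integrals are taken with respect to $dy\,dz$, and the constants in the inequalities are independent of $\la\ge1$. Let
\[
\psi:=|z|^2,\qquad f:=2\sqrt y+\psi,\qquad \U_\delta:=\{y\ge0,\ f<\delta\},
\]
where $\delta\le1$ is so small that $\overline{\U_\delta}$ lies in the chart. Note that $y<\delta^2$ on $\U_\delta$. Define
\begin{gather*}
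a(y):=py^{-1}+\la y^{-1/2},\qquad Z=Z^\alpha\pd_\alpha:=q^{\alpha\beta}\psi_\beta\pd_\alpha,\\
W_*:=\sigma y^{-2}+a^2+a',\qquad W:=W_*+\la^2Z\psi,\\
S:=\pd_y^2+Q+W,\qquad M:=2a\pd_y+2\la Z,\qquad \E:=|\pd V|_*^2+(a^2+y^{-2})V^2.
\end{gather*}
Throughout, $V$ is a real function that is smooth for $y>0$, vanishes outside a compact subset of $\U_\delta$, and satisfies
\begin{equation}\label{decay}
|(y\pd_y)^k\pd_z^\gamma V|\le C_{k,\gamma}\,y^{5/2}\qquad\text{for all }k,\gamma.
\end{equation}

\subsection{Two Identities}

\begin{proposition}\label{P.id}
We have
\begin{align}
\label{id1}\int SV\cdot2aV_y&=\int\Big[-a'V_y^2+\pd_y(aq^{\alpha\beta})V_\alpha V_\beta-\pd_y(aW)V^2\Big],\\
\label{id2}\int SV\cdot2ZV&=\int\Big[(\pd_\alpha Z^\alpha)V_y^2-2(\pd_yZ^\alpha)V_yV_\alpha-\pd_\alpha(WZ^\alpha)V^2\Big]\\
\notag&\qquad+\int\big[\pd_\gamma(Z^\gamma q^{\alpha\beta})-2q^{\alpha\gamma}\pd_\gamma Z^\beta\big]V_\alpha V_\beta.
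\end{align}
\end{proposition}

\begin{proof}
Modulo $z$-divergences,
\[
2V_y\,SV=\pd_y\big(V_y^2-q^{\alpha\beta}V_\alpha V_\beta+WV^2\big)+(\pd_yq^{\alpha\beta})V_\alpha V_\beta-W_yV^2.
\]
Multiplying by $a$ and integrating by parts gives \eqref{id1}. For \eqref{id2}, one integration by parts turns the integrand on the left into
\[
-Z(V_y^2)-2(\pd_yZ^\alpha)V_yV_\alpha-q^{\alpha\beta}Z(V_\alpha V_\beta)-2q^{\alpha\gamma}(\pd_\gamma Z^\beta)V_\alpha V_\beta+WZ(V^2),
\]
and we then integrate $Z$ by parts. By \eqref{decay}, all integrals converge, and the boundary terms on a level set of $y$ are $O(y^2)$ as $y\searrow0$.
\end{proof}

\subsection{Computations for the Weight}

From the definition of $a$,
\begin{equation}\label{a}
\frac{a}{2y}\le-a'\le\frac ay,\qquad 0\le a''\le\frac{2a}{y^2},\qquad \la\le a\sqrt y.
\end{equation}

\begin{proposition}\label{P.weight}
If $\delta$ is small, then on $\U_\delta\cap\{y>0\}$,
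\begin{equation}\label{pos}
\pd_y(aq^{\alpha\beta})\xi_\alpha\xi_\beta\gtrsim\frac ay\Big(\xi_0^2+y^2\sum_i\xi_i^2\Big),\qquad
-\pd_y(aW)\ge\frac{a}{8y}(a^2+y^{-2}).
\end{equation}
\end{proposition}

\begin{proof}
The $y$-derivative of a smooth function of $(r,z)$ is $O(y)$. Hence \eqref{q} and \eqref{a} give
\begin{gather*}
\pd_y(aq^{00})=a'q^{00}+O(ay),\qquad \pd_y(aq^{0i})=O(ay),\\
\pd_y(aq^{ij})=\Big(a'+\frac{2a}{y}\Big)\frac{y^2}{4}\tilde q^{ij}+O(ay^3).
\end{gather*}
Here $a'q^{00}\gtrsim a/y$ and $a'+2a/y\ge a/y$. The error terms contribute at most $Ca(\xi_0^2+y^2\sum\xi_i^2)$, which proves the first inequality for small $y$.

Next, put $s:=ay$. We claim that
\begin{equation}\label{W0}
-(aW_*)'\ge\tfrac14\,ay^{-3}(1+s^2).
\end{equation}
If $\ka=1$, then $aW_*=\frac14\la y^{-5/2}-\frac12\la^2y^{-2}+\la^3y^{-3/2}$, so that
\[
-(aW_*)'=ay^{-3}\big(\tfrac58-s+\tfrac32s^2\big).
\]
This gives \eqref{W0}, since $\frac38-s+\frac54s^2$ has negative discriminant. If $\ka\ne1$, then \eqref{a} yields
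\[
-(aW_*)'\ge ay^{-3}\big(\tfrac32s^2-3s-3|\sigma|\big).
\]
Since $s\ge p=4+|\sigma|$, we have $\frac54s^2-3s\ge8+5|\sigma|$, and \eqref{W0} follows again.

Finally, $\la^2|\pd_y(aZ\psi)|\lesssim\la^2a/y\le a^3$. For small $y$ this is less than half of the right-hand side of \eqref{W0}.
\end{proof}

\subsection{The Main Inequality}

\begin{proposition}\label{P.mult}
There is $c>0$ such that, for all small $\delta$ and all $\la\ge1$,
\[
\int SV\cdot MV\ge c\int\frac ay\,\E.
\]
\end{proposition}

\begin{proof}
By \eqref{a} and \eqref{pos}, the right-hand side of \eqref{id1} is bounded below by a positive multiple of $\int ay^{-1}\E$.

Now consider \eqref{id2}. We have $\pd_yZ^\alpha=O(y)$. By \eqref{q}, the functions $q^{i\alpha}$ and $Z^i$ are $O(y^2)$, and so are their $z$-derivatives. Thus the coefficient of $V_\alpha V_\beta$ in the last line is bounded, and it is $O(y^2)$ unless $\alpha=\beta=0$. Also, $|\pd_\alpha(WZ^\alpha)|\lesssim a^2+y^{-2}$ by \eqref{a}. It follows that
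\[
\Big|\int SV\cdot2\la ZV\Big|\lesssim\la\int\E\le\int y^{3/2}\,\frac ay\,\E,
\]
which is absorbed when $\delta$ is small.
\end{proof}

\section{The Carleman Estimate}\label{S.carl}

We now return to the operator $P$. Let
\[
d\omega_\la:=h^{1/\ka-1-p}e^{-2\la f}\,dt\,dx.
\]
For the shallow water equations, this is simply $e^{-2\la f}dt\,dx$.

\begin{theorem}\label{T.carl}
For each $X_0\in\Ga$ there are $\delta_0,C>0$ such that the following holds. Let $w$ be smooth up to $\Ga$ and compactly supported in $\U_{\delta_0}$. Assume that $w$ vanishes on $\Ga$ if $\ka=1$, and that it vanishes there to infinite order if $\ka\ne1$. Then, for all $\la\ge1$,
\begin{equation}\label{carl}
\la\int h^{-3/4}\big(e[w]+\la^2w^2\big)\,d\omega_\la\le C\int(Pw)^2\,d\omega_\la.
\end{equation}
\end{theorem}

\subsection{Proof of Theorem \ref{T.carl}}

Set $\Theta:=y^{\varrho-p}e^{-\la f}$ and $V:=\Theta w$. Then \eqref{decay} holds: when $\ka=1$, this is because $w=O(r)$ and $\varrho-p=\frac12$. We have
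\[
\Theta w_y=V_y+(a-\varrho/y)V,\qquad \Theta w_\alpha=V_\alpha+\la\psi_\alpha V.
\]
Therefore, by \eqref{star} and \eqref{a},
\begin{equation}\label{back}
\Theta^2\big(e[w]+\la^2w^2\big)\lesssim\E.
\end{equation}

The last three terms of \eqref{normal}, applied to $w$, are bounded by $Ce[w]^{1/2}$. Using \eqref{conj} and \eqref{back}, we obtain
\begin{align*}
\Theta m^{-1}Pw&=\big[(\pd_y+a)^2+\sigma y^{-2}+(\pd_\alpha+\la\psi_\alpha)q^{\alpha\beta}(\pd_\beta+\la\psi_\beta)\big]V+O(\E^{1/2})\\
&=SV+MV+O(\E^{1/2}),
\end{align*}
where the term $\la(\pd_\alpha Z^\alpha)V$ has been included in the error. Since $(SV+MV)^2\ge2SV\cdot MV$, Proposition \ref{P.mult} gives
\[
\int\frac ay\,\E\,dy\,dz\lesssim\int\Theta^2(Pw)^2\,dy\,dz+\int\E\,dy\,dz.
\]
As $a/y\ge\la y^{-3/2}$, the last term is absorbed for small $\delta_0$. Now \eqref{carl} follows from \eqref{back} and $\Theta^2dy\,dz\simeq d\omega_\la$. \qed

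\subsection{A Local Estimate with Boundary Data}

\begin{corollary}\label{C.local}
Let $\ka=1$ and $0<\delta\le\delta_0$. For all $\zeta$ smooth up to $\Ga$ and all $\la\ge1$,
\begin{equation}\label{local}
\int_{\U_{\delta/4}}e[\zeta]\le C_\delta e^{\la\delta/2}\Big(\|P\zeta\|_{L^2(\U_\delta)}^2+\|\zeta\|_{H^2(\Ga\cap\U_\delta)}^2\Big)+C_\delta e^{-\la\delta/2}\int_{\U_\delta}e[\zeta],
\end{equation}
where the integrals are with respect to $dt\,dx$.
\end{corollary}

\begin{proof}
Let $\zeta^\flat(r,z):=\zeta(0,z)$. By \eqref{normal} and \eqref{eeq},
\[
\int_{\U_\delta}\big((P\zeta^\flat)^2+e[\zeta^\flat]\big)\lesssim\|\zeta\|^2_{H^2(\Ga\cap\U_\delta)}.
\]
Choose $\chi$ smooth in $(r,z)$, compactly supported in $\U_\delta$, and equal to $1$ on $\U_{\delta/2}$. Apply \eqref{carl} to $w=\chi(\zeta-\zeta^\flat)$ and use \eqref{comm}. The weight $e^{-2\la f}$ is at most $1$ everywhere, at least $e^{-\la\delta/2}$ on $\U_{\delta/4}$, and at most $e^{-\la\delta}$ on the support of the commutator. This gives \eqref{local}.
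\end{proof}

\section{Observability}\label{S.obs}

In this section and the next, $n=2$, $\ka=1$, and $(h,u)$ is an $\ep$-small flow. Thus $P=-D^2+\dv(h\nabla)$. Constants may depend on $b$, $\Om$, $K$, $\Sigma$ and $T$, but not on the flow. We set
\[
E[\zeta](t):=\int_{\Om(t)}e[\zeta]\,dx,\qquad \zeta_\Ga(t,x):=\zeta\big(t,x+R(t,x)\nu(x)\big)\quad(x\in\pd\Om).
\]

\begin{theorem}\label{T.obs}
Let $K$ be visible from $\Sigma$ in time $T$, and let $\ep$ be sufficiently small. If $\zeta\in C^\infty(\overline\W)$ satisfies $\zeta=D\zeta=0$ on $\Om(0)\setminus K$ at $t=0$, then
\begin{equation}\label{obs}
\sup_{t\in I}E[\zeta](t)\lesssim\|P\zeta\|^2_{L^2(\W)}+\|\zeta_\Ga\|^2_{H^2(I\times\Sigma)}.
\end{equation}
\end{theorem}

\subsection{Preliminary Estimates}

\begin{lemma}\label{L.energy}
For $\zeta\in C^\infty(\overline\W)$, any interval $J\subset I$, and $s,t\in J$,
\[
E[\zeta](t)\lesssim E[\zeta](s)+\|P\zeta\|^2_{L^2(\W\cap(J\times\R^2))}.
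\]
\end{lemma}

\begin{proof}
The domain $\Om(t)$ moves with $u$, so $E'=\int(De[\zeta]+e[\zeta]\dv u)$. Since $Dh=-h\dv u$,
\[
De[\zeta]=2D\zeta\,D^2\zeta+2h\nabla\zeta\cdot\nabla D\zeta+O(e[\zeta]).
\]
We integrate by parts, with no boundary term because $h=0$ on $\Ga$. This gives $|E'+2\int D\zeta\,P\zeta|\lesssim E$, and Gr\"onwall's inequality applies.
\end{proof}

We will use two known results.

\emph{Unique continuation} \cite{Tat}. Let $\zeta\in H^1_{\rm loc}(I\times\Om)$ solve $P_0\zeta=0$ and vanish near $[-T',T']\times\{x_1\}$, where $T'<T$. If $x$ is joined to $x_1$ by a path in $\Om$ of length $l$ for the metric $b^{-1}dx^2$, then $\zeta$ vanishes near $(t,x)$ whenever $|t|+l<T'$.

\emph{Defect measures} \cite{Ger}. Let $\zeta_j\rightharpoonup0$ in $H^1_{\rm loc}(O)$, with $O$ open. After passing to a subsequence, there is a Radon measure $\mu\ge0$ on $S^*O$ such that
\[
\langle\mathcal A\zeta_j,\zeta_j\rangle\to\int\sigma_2(\mathcal A)\,d\mu
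\]
for every classical pseudodifferential operator $\mathcal A$ of order two with compactly supported kernel and principal symbol $\sigma_2(\mathcal A)$. The measure vanishes over an open set exactly when $\zeta_j\to0$ in $H^1_{\rm loc}$ there.

\subsection{Proof of Theorem \ref{T.obs}}

Suppose that the theorem is false. Then there are $\ep_j$-small flows with $\ep_j\to0$, and functions $\zeta_j$ as in the statement, such that
\begin{equation}\label{contra}
\sup_IE_j[\zeta_j]=1,\qquad \|P_j\zeta_j\|_{L^2(\W_j)}+\|(\zeta_j)_{\Ga_j}\|_{H^2(I\times\Sigma)}\to0.
\end{equation}

\smallskip\noindent\emph{Step 1: The observed shore.}
Fix a point of $I\times\Sigma$, and take $\delta$ so small that $\Ga_j\cap\U_\delta$ lies over $I\times\Sigma$ for large $j$. By Remark \ref{R.unif}, estimate \eqref{local} holds with constants independent of $j$. Let $j\to\infty$ and then $\la\to\infty$. We find a neighborhood $\mathcal B\subset\R^3$ of the point, independent of $j$, with
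\begin{equation}\label{null}
\int_{\mathcal B\cap\W_j}e_j[\zeta_j]\to0.
\end{equation}

\smallskip\noindent\emph{Step 2: The weak limit.}
Each compact subset of $I\times\Om$ lies in $\W_j$ for large $j$, and $\zeta_j$ is bounded in $H^1$ there. A subsequence converges weakly in $H^1_{\rm loc}(I\times\Om)$ to a solution $\zeta_\infty$ of \eqref{P0}. By Step 1, $\zeta_\infty$ vanishes near $I\times\Sigma$.

Let $\dist(x,\Sigma)$ be the infimum of the lengths, for $b^{-1}dx^2$, of the paths in $\Om$ that start at $x$ and converge to a point of $\Sigma$. Given $T'<T$, the function $\zeta_\infty$ vanishes near $[-T',T']\times\{x_1\}$ for any point $x_1$ far enough along such a path. By unique continuation, $\zeta_\infty=0$ on the open set
\[
O:=\{(t,x)\in I\times\Om:|t|+\dist(x,\Sigma)<T\}.
\]

\smallskip\noindent\emph{Step 3: Propagation along rays.}
Let $\mu$ be a defect measure of $(\zeta_j)$ on $O$. In the coordinates $(t,x)$, the operator
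\[
\tilde P_j:=P_j-(\dv u_j)D_j=\pd_\alpha G_j^{\alpha\beta}\pd_\beta
\]
is formally self-adjoint, and $\tilde P_j\zeta_j\to0$ in $L^2_{\rm loc}(O)$. Its coefficients converge locally in $C^1$ to those of $G_0:=-\tau^2+b|\xi|^2$. Hence $P_0\zeta_j\to0$ in $H^{-1}_{\rm loc}(O)$, so $\mu$ is supported in $\{G_0=0\}$.

Let $\mathcal A$ be of order one, with kernel compactly supported in $O\times O$. Then
\[
\langle[\tilde P_j,\mathcal A]\zeta_j,\zeta_j\rangle=\langle\mathcal A\zeta_j,\tilde P_j\zeta_j\rangle-\langle\tilde P_j\zeta_j,\mathcal A^*\zeta_j\rangle\to0.
\]
For a function $g$, we have
\[
[\pd_\alpha g\pd_\beta,\mathcal A]=[\pd_\alpha,\mathcal A]g\pd_\beta+\pd_\alpha[g,\mathcal A]\pd_\beta+\pd_\alpha g[\pd_\beta,\mathcal A],
\]
and $\|[g,\mathcal A]\|_{L^2\to L^2}\lesssim\|g\|_{C^1}$ by the Calder\'on commutator estimate \cite[Section 3.6]{Tay}. Thus $[\tilde P_j-P_0,\mathcal A]\to0$ in norm from $H^1$ to $H^{-1}$, and we conclude that
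\[
\int\{G_0,\sigma_1(\mathcal A)\}\,d\mu=0.
\]
Normalize the covectors in $\{G_0=0\}$ by $|\tau|=1$, a condition preserved by the Hamiltonian flow of $G_0$. The last identity then says that $\mu$ is invariant under this flow over $O$.

A null bicharacteristic through a point over $\{0\}\times(K\cap\Om)$ projects to a curve $(t,\gamma(t))$, where $\gamma$ is a ray. Let $t_*$ be as in Definition \ref{D.vis}. For $t$ between $0$ and $t_*$,
\[
|t|+\dist(\gamma(t),\Sigma)\le|t_*|<T,
\]
so the curve stays in $O$. As $t\to t_*$, it enters a set $\mathcal B$ from Step 1, over which $\mu=0$. Hence the support of $\mu$ has no point over $\{0\}\times(K\cap\Om)$. Since the fibers of $S^*O$ are compact, \eqref{null} holds near every point of that set.

\smallskip\noindent\emph{Step 4: Conclusion.}
As $K\cap\pd\Om\subset\Sigma$, Steps 1 and 3 cover the compact set $\{0\}\times(K\cap\bar\Om)$. So \eqref{null} holds with $\mathcal B=J\times U'$, for some open interval $J\ni0$ and some open set $U'\supset K\cap\bar\Om$. Choose $\chi\in C_c^\infty(U')$ equal to $1$ near $K\cap\bar\Om$. By \eqref{comm},
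\[
\int_JE_j[\chi\zeta_j]\,dt\to0,\qquad \|P_j(\chi\zeta_j)\|_{L^2(\W_j\cap(J\times\R^2))}\to0.
\]
Lemma \ref{L.energy}, averaged over $s\in J$, gives $E_j[\chi\zeta_j](0)\to0$.

At $t=0$, the density $e_j[\zeta_j]$ vanishes outside $K$, and $\chi=1$ near $K\cap\Om_j(0)$ for large $j$. Hence $E_j[\zeta_j](0)\to0$. Lemma \ref{L.energy} now contradicts \eqref{contra}. \qed

\section{Stability}\label{S.stab}

We now apply Theorem \ref{T.obs} to the difference of two flows. A norm without a subscript is that of $L^2(\Om(t))$.

\subsection{A Weighted Div--Curl Inequality}

For gradients, the next lemma is a form of the degenerate elliptic estimate of \cite{BG}.

\begin{lemma}\label{L.dc}
For small $\ep$, any smooth vector field $v$ and function $\theta$ on $\overline{\Om(t)}$ satisfy
\begin{gather}
\label{dc1}\|v\|+\|h\nabla v\|\lesssim\|\dv(hv)\|+\|h\curl v\|+\|\sqrt h\,v\|,\\
\label{dc2}\|\sqrt h\,\nabla\theta\|\lesssim\|\dv(h\nabla\theta)\|.
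\end{gather}
\end{lemma}

\begin{proof}
Since $h=0$ on the boundary, two integrations by parts give
\begin{align*}
\int(v\cdot\nabla h)\dv(hv)&=\frac12\int\big(|\nabla h|^2+h\Delta h\big)|v|^2-\int h\nabla^2h(v,v)\\
&\qquad-\int h\,\pd_ih\,v^k(\pd_kv^i-\pd_iv^k),
\end{align*}
where the indices are Cartesian. As $|\nabla h|^2+h\gtrsim1$, this implies
\[
\|v\|^2\lesssim\|v\|\big(\|\dv(hv)\|+\|h\curl v\|\big)+\|\sqrt h\,v\|^2.
\]
Because $hv$ vanishes on the boundary, $\|\nabla(hv)\|^2=\|\dv(hv)\|^2+\|\curl(hv)\|^2$. These two facts prove \eqref{dc1}.

Next, fix a smooth connected $\Om'\Subset\Om$ so large that, for small $\ep$, we have $|\nabla h|\gtrsim1$ and $h|\Delta h|\le\frac14|\nabla h|^2$ outside $\Om'$. The identity
\[
\int|\nabla h|^2\theta^2=-\int h\big(\theta^2\Delta h+2\theta\nabla h\cdot\nabla\theta\big)
\]
gives $\|\theta\|\lesssim\|h\nabla\theta\|+\|\theta\|_{L^2(\Om')}$. We may assume that $\theta$ has mean zero on $\Om'$, and then $\|\theta\|\lesssim\|\sqrt h\nabla\theta\|$ by Poincar\'e's inequality. Since $\|\sqrt h\nabla\theta\|^2=-\int\theta\dv(h\nabla\theta)$, we obtain \eqref{dc2}.
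\end{proof}

\subsection{Proof of Theorem \ref{T.main}}

The symbols $h$, $u$, $\W$, $\Om(t)$, $D$, $P$ and $E$ will refer to the first flow. Stein's extension operator for a Lipschitz domain \cite[Chapter VI]{Ste} is bounded on all the spaces $W^{k,q}$, $1\le q\le\infty$, with norms controlled by the Lipschitz character. We use it to extend $(h_2-b,u_2)$ smoothly from $\W_2$ to $\R^3$, with $C^N$ norm $O(\ep)$. On $\overline\W$, define
\[
\zeta:=h_2-h_1,\qquad v:=u_2-u_1,
\]
and set
\begin{gather*}
A:=\sup_IE[\zeta]^{1/2},\qquad B:=\sup_I\big(\|v\|+\|h\nabla v\|\big),\qquad \eta:=\ep(A+B),\\
\Lambda:=\|R_2-R_1\|_{H^2(I\times\Sigma)},\qquad d:=\sup_{I\times\pd\Om}|R_2-R_1|.
\end{gather*}

\smallskip\noindent\emph{Step 1: The quadratic errors.}
Since $h_1$ and $h_2$ vanish on their own shorelines,
\[
\zeta_\Ga=(R_1-R_2)\int_0^1\nu\cdot\nabla h_2\big(t,x+(R_2+s(R_1-R_2))\nu\big)\,ds.
\]
The integral is bounded in $C^2$ and equals $-|\nabla b(x)|+O(\ep)$. Hence
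\begin{equation}\label{trace}
\|\zeta_\Ga\|_{H^2(I\times\Sigma)}\lesssim\Lambda,\qquad d\lesssim\|\zeta\|_{C^0(\overline\W)}.
\end{equation}
Sobolev embedding and interpolation on the uniformly Lipschitz domain $\W\subset\R^3$ give
\begin{equation}\label{quad}
d^2+\|(\zeta,v)\|^2_{C^2(\overline\W)}\lesssim\|(\zeta,v)\|^2_{H^4(\W)}\lesssim\|(\zeta,v)\|_{H^8(\W)}\|(\zeta,v)\|_{L^2(\W)}\lesssim\eta.
\end{equation}

The extended pair $(h_2,u_2)$ solves \eqref{swe} up to residuals that are bounded in $C^3$ and vanish on $\W_2$. Every point of $\Om_1(t)\setminus\Om_2(t)$ is joined to the closure of $\Om_1(t)\cap\Om_2(t)$ by a normal segment in $\overline{\Om_1(t)}$ of length at most $d$. By Taylor's theorem, the residuals are $O(d^2)$ in $C^1(\overline\W)$. Subtracting the equations for the two flows, we get
\begin{align}
\label{d1}D\zeta+\dv(hv)+\zeta\dv u&=F,\\
\label{d2}Dv+\nabla\zeta+v\cdot\nabla u&=H.
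\end{align}
Here $F$ and $H$ are the sums of the residuals with $-\dv(\zeta v)$ and $-v\cdot\nabla v$, respectively. By \eqref{quad},
\begin{equation}\label{FH}
\|(F,H)\|_{C^1(\overline\W)}\lesssim\eta.
\end{equation}

\smallskip\noindent\emph{Step 2: The elevation.}
Apply $D$ to \eqref{d1}, and use
\begin{gather*}
D\dv(hv)=\dv D(hv)-\pd_iu^k\,\pd_k(hv^i),\\
D(hv)=-h\nabla\zeta+h\big(H-v\cdot\nabla u-v\dv u\big).
\end{gather*}
This gives
\[
P\zeta=\dv\big[h(H-v\cdot\nabla u-v\dv u)\big]-\pd_iu^k\,\pd_k(hv^i)+D(\zeta\dv u)-DF.
\]
Consequently $|P\zeta|\lesssim\ep(|v|+h|\nabla v|+|\zeta|+|D\zeta|)+\eta$, and so $\|P\zeta\|_{L^2(\W)}\lesssim\eta$.

By assumption i) and the first equation in \eqref{swe}, we have $\zeta=D\zeta=0$ on $\Om(0)\setminus K$ at $t=0$. Theorem \ref{T.obs} and \eqref{trace} yield
\begin{equation}\label{Aest}
A\lesssim\Lambda+\eta.
\end{equation}

\smallskip\noindent\emph{Step 3: The velocity.}
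By \eqref{d1} and \eqref{FH}, at every time,
\begin{equation}\label{div}
\|\dv(hv)\|\lesssim A+\eta.
\end{equation}
By ii), $v(0)=\nabla\theta$ on $\Om_1(0)\cap\Om_2(0)$. This domain is bounded by the normal graph of $\min(R_1,R_2)$, so it is connected and uniformly Lipschitz. After subtracting a constant, we extend $\theta$ smoothly to $\R^2$ with bounded $C^4$ norm. The Taylor argument of Step 1 gives
\[
\|v(0)-\nabla\theta\|_{C^1(\overline{\Om(0)})}\lesssim d^2\lesssim\eta.
\]
Together with \eqref{dc2} and \eqref{div}, this shows that at $t=0$,
\begin{equation}\label{init}
\|h\curl v\|+\|\sqrt h\,v\|\lesssim A+\eta.
\end{equation}

Equation \eqref{d2}, its curl, and $Dh=-h\dv u$ imply
\begin{align*}
|D(\sqrt h\,v)|&\lesssim\sqrt h\,|\nabla\zeta|+\ep|v|+\eta,\\
|D(h\curl v)|&\lesssim\ep(|v|+h|\nabla v|)+\eta.
\end{align*}
The flow of $u$ maps $\Om(0)$ onto $\Om(t)$, with Jacobian comparable to $1$. Integrating along it extends \eqref{init} to all $t\in I$. Then \eqref{dc1} and \eqref{div} give $B\lesssim A+\eta$.

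Combining this with \eqref{Aest}, we obtain $A+B\lesssim\Lambda+\ep(A+B)$. For small $\ep$ it follows that $A+B\lesssim\Lambda$, which proves \eqref{stab}. If $\Lambda=0$, then also $d=0$ by \eqref{quad}, so the wet regions coincide. \qed

\subsection{Proof of Corollary \ref{C.tsunami}}

The system \eqref{swe} is invariant under the reflection $(h,u)(t,x)\mapsto(h,-u)(-t,x)$, which fixes initial data with zero velocity. The equations express all time derivatives at $t=0$ in terms of the initial data. Hence a flow with zero initial velocity and its reflection have the same Taylor series at every point of $\{0\}\times\overline{\Om(0)}$. Implicit differentiation of $h(t,x+R\nu)=0$ gives the same conclusion for $R$. Each flow therefore extends to an $\ep$-small flow for $|t|\le T$, with $R$ even in $t$, and Theorem \ref{T.main} applies. \qed

\section{Unique Continuation}\label{S.uc}

It remains to prove Theorem \ref{T.uc}. Now $n\ge1$ and $\ka>0$ are again arbitrary. We define $D$ and $P$ using the averages
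\[
h:=\tfrac12(h_1+h_2),\qquad u:=\tfrac12(u_1+u_2).
\]
These satisfy the assumptions of Section \ref{S.prelim}, because along $\Ga$ both $\nabla h_j$ point into $\W$ and both fields $\pd_t+u_j\cdot\nabla$ are tangent to $\Ga$.

\subsection{The Difference of the Potentials}

By irrotationality and the momentum equation, the forms $u_j\cdot dx+(b-h_j-\frac12|u_j|^2)\,dt$ are closed. Let $w$ be a local primitive of the second form minus the first. Then $dw$ is globally defined, and
\begin{equation}\label{w}
\nabla w=u_2-u_1,\qquad Dw=h_1-h_2.
\end{equation}
Subtracting the first equations in \eqref{gas} gives the exact identity
\begin{equation}\label{weq}
Pw=\ka(\dv u)\,Dw.
\end{equation}

\begin{lemma}\label{L.uc}
If $w=0$ on $\Ga$ near $X_0\in\Ga$, then $w=0$ near $X_0$.
\end{lemma}

\begin{proof}
Suppose that $w=r^kg$, with $g$ smooth and $k\ge1$. Since $D$ is tangent to $\Ga$, equations \eqref{normal} and \eqref{weq} give
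\[
k(k-1+\ka^{-1})\,r^{k-1}g=O(r^k).
\]
Hence $g=0$ on $\Ga$. By induction, $w$ vanishes to infinite order on $\Ga$ near $X_0$.

Take $\delta$ small and $\chi$ as in the proof of Corollary \ref{C.local}. By \eqref{comm} and \eqref{weq},
\[
|P(\chi w)|^2\lesssim e[\chi w]+\mathbf 1_{\U_\delta\setminus\U_{\delta/2}}\,e[w].
\]
Insert this in \eqref{carl}. All integrals are finite, and for large $\la$ the first term is absorbed. Comparing the weight with its value on $\{f=\delta/2\}$, we find
\[
\la\int_{\U_{\delta/2}}h^{1/\ka-1-p}w^2\,dt\,dx\lesssim\int_{\U_\delta}h^{1/\ka-1-p}e[w]\,dt\,dx.
\]
Letting $\la\to\infty$ shows that $w=0$ on $\U_{\delta/2}$.
\end{proof}

\subsection{Proof of Theorem \ref{T.uc}}

By \eqref{w}, $Dw=0$ on $\Ga$. Hence the pullback of $dw$ to $\Ga$ is invariant under the flow of $D$. It vanishes at the points of $\Ga\cap\{t=0\}$, by the assumption on the tangential velocities. It therefore vanishes on the open subset $\Ga'\subset\Ga$ swept out from these points by $D$. After adjusting $w$ by a constant, Lemma \ref{L.uc} shows that the two flows coincide near each point of $\Ga'$. In particular, the maximal integral curves of $D$ in $\Ga'$ are maximal trajectories of $u_1$ on $\Ga$. Thus $\Ga'=\Ga$, which proves a).

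For b), we use H\"ormander's theorem \cite[Theorem 28.3.4]{Hor} in the following form. Consider a second-order operator with smooth coefficients and real principal symbol. Suppose that, at a point $X_*$, the covector $d\Psi$ is noncharacteristic and \eqref{psc} holds for this symbol. Then a smooth solution that vanishes on $\{\Psi>\Psi(X_*)\}$ near $X_*$ vanishes in a full neighborhood of $X_*$.

Suppose that the support of $dw$ meets $\{\Psi>0\}$. By compactness, $\Psi$ attains a positive maximum on this support at some point $X_*$, and $X_*\in\W$ by a). Near $X_*$, we may normalize $w$ to vanish on $\{\Psi>\Psi(X_*)\}$. By \eqref{w}, the pairs $(h,u)$ and $(h_1,u_1)$ then have the same Taylor series at $X_*$. So the hypotheses on $G_1$ hold at $X_*$ for the principal symbol of \eqref{weq}. It follows that $w=0$ near $X_*$, a contradiction. \qed

\end{document}
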